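\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DP}{\negthinspace : \negthinspace}

\numberwithin{equation}{section}

\begin{document}

\title{On the arithmetic of noncommutative polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study factorizations in Poincar\'e--Birkhoff--Witt rings over division rings. If such a ring is noncommutative and has at least two variables, then every finite bounded poset is the poset of right divisors of one of its elements. This classifies the half-factorial rings in this class. In particular, a polynomial ring $F[X,Y]$ over a division ring has unique factorization only if $F$ is commutative. It also shows that Landau's example extends as far as possible: every finite nonempty set of integers greater than one is the set of lengths of a linear partial differential operator with polynomial coefficients, over all differential extension fields at once.
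\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $A$ be a domain, not necessarily commutative, and let $a \in A$ be nonzero. The principal left ideals containing $a$ form a poset $\mathcal D_A(a)$, whose finite maximal chains are the factorizations of $a$ into atoms. If $A$ is a polynomial ring over a field, or a skew polynomial ring in one variable over a division ring, then this poset is a modular lattice and all factorizations of $a$ have the same length (\cite{Or33}). In several variables this can fail. The classical example, due to Landau and recorded in Blumberg's thesis of 1912 (\cite{Bl12}), is the identity of partial differential operators
\begin{equation} \label{landau}
(\partial_x+1)(\partial_x+1)(\partial_x + x \partial_y) = \big(\partial_x^2 + x \partial_x \partial_y + \partial_x + (2+x)\partial_y\big)(\partial_x+1) \,,
\end{equation}
whose factors are irreducible over every differential extension of $\Q(x,y)$. Later work on such operators gave a Jordan--H\"older theorem for generalized divisors, uniqueness for factors with coprime symbols, and a detailed analysis in small orders (\cite{Ts98, Gr-Sc04, Sh09}). For polynomials in commuting variables over a division ring $F$, Beauregard asked in the title of \cite{Be93} when $F[X,Y]$ is a unique factorization domain, and he showed that it is not for the rational quaternions. Cohn observed factorizations of different lengths in the first Weyl algebra (see \cite[Section 5]{Sm16}).

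All these rings are Poincar\'e--Birkhoff--Witt (PBW) rings, and the examples raise two problems. Which PBW rings are half-factorial? And in the remaining ones, which sets of lengths and which posets $\mathcal D_A(a)$ occur? The general results in the literature are finiteness statements. Sets of lengths are finite (\cite[Section 3]{B-B-N-S}), and over a central field of coefficients so are the sets of factorizations (\cite[Theorem 1.3]{B-H-L17}). The transfer to zero-sum sequences, which works for bounded Hermite Dedekind prime rings (\cite{Sm19}), is not available (\cite[Section 8]{B-B-N-S}).

In the present paper we solve the first problem, and we solve the second one for sets of lengths and for finite posets. Our main result (Theorem \ref{4.1}) states that in a noncommutative PBW ring with at least two variables, over any division ring, every finite bounded poset is of the form $\mathcal D_A(a)$. The element $a$ can be chosen so that it acquires no new divisors in a given extension of the coefficients. In Section \ref{5} we deduce that these rings have the sets of lengths known from Krull monoids with infinite class group and prime divisors in all classes (\cite{Ka99}), while all other PBW rings are half-factorial (Theorem \ref{5.1}). This answers Beauregard's question for all division rings (Corollary \ref{5.2}) and determines the sets of lengths of partial differential operators (Corollary \ref{5.3}).

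The guiding idea comes from Geroldinger and Khadam \cite[Section 5]{Ge-Kh22}, who studied products of ideals in commutative polynomial rings. They attach to an ideal its min-degree, which is additive, and they use initial monomials to turn a decomposition of an ideal into a sumset condition, which a sparse set of exponents cannot satisfy. In Section \ref{3} we carry this over to left ideals of PBW rings. The min-degree becomes a modular function, and a two-element set of exponents certifies that a step in a chain of left ideals cannot be refined. In Section \ref{4} we build the poset from such steps, one element at a time, and we choose the terms of lower degree so that no unwanted left ideal is principal.

\section{Background on PBW rings and on their arithmetic} \label{2}

We write $\N$ for the positive integers, $\N_0 = \N \cup \{0\}$, and $[a,b]$ for the set of integers between $a$ and $b$. The group $\Z^d$ has standard basis $e_1, \ldots, e_d$ and is ordered componentwise. The symbol $\subset$ allows equality.

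\smallskip
\noindent
{\bf Arithmetic of Domains.} Let $A$ be a domain, $A^{\bullet} = A \setminus \{0\}$, and $A^{\times}$ its group of units. An {\it atom} is a nonunit of $A^{\bullet}$ which is not a product of two nonunits. For $a \in A^{\bullet}$,
\begin{itemize}
\item $\mathsf L(a)$ is the {\it set of lengths} of $a$, that is, the set of all $k$ such that $a$ is a product of $k$ atoms (with $\mathsf L(a) = \{0\}$ for units), and
\item $\mathcal D_A(a) = \{Ac \colon c \in A, \ a \in Ac\}$, ordered by reverse inclusion, is the {\it poset of right divisors} of $a$.
\end{itemize}
This poset is {\it bounded}, which means that it has a least and a greatest element. A factorization $a = u_1 \cdots u_k$ gives the maximal chain $A \supsetneq Au_k \supsetneq Au_{k-1}u_k \supsetneq \ldots \supsetneq Aa$, and every finite maximal chain arises in this way. We identify two factorizations if they give the same chain, that is, if they differ by the insertion of units. We set $\mathcal L(A) = \{\mathsf L(a) \colon a \in A^{\bullet}\}$, and we call $A$ {\it half-factorial} if $|L|=1$ for all $L \in \mathcal L(A)$. For a left ideal $J$ and $f \in A$, we set $(J \DP f) = \{a \in A \colon af \in J\}$, so that $(J \DP f)f = J \cap Af$.

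\smallskip
\noindent
{\bf PBW Rings.} Let $F$ be a division ring and $d \in \N$. A ring $A \supset F$ with elements $X_1, \ldots, X_d$ is a {\it PBW ring in $d$ variables over $F$} if the monomials $X^{\alpha} = X_1^{\alpha_1} \cdots X_d^{\alpha_d}$, with $\alpha \in \N_0^d$, are a basis of the left $F$-vector space $A$, and the following two conditions hold.
\begin{itemize}
\item[{\bf (P1)}] $X_i \lambda = \sigma_i(\lambda) X_i + \delta_i(\lambda)$ for all $\lambda \in F$, where $\sigma_i$ is an automorphism of $F$ and $\delta_i(\lambda) \in F$.
\item[{\bf (P2)}] $X_jX_i = q_{ij}X_iX_j + h_{ij}$ for all $i<j$, where $q_{ij} \in F^{\times}$, and there is $\omega \in \R_{>0}^d$ such that $\omega \cdot \alpha < \omega_i + \omega_j$ for all $i<j$ and all $X^{\alpha}$ occurring in $h_{ij}$.
\end{itemize}
The vectors $\omega$ as in (P2) are called {\it weights}, and they form an open convex set $\Omega$. Condition (P2) is usually phrased with a monomial order (\cite{Ka-We90, B-G-V03}). This is equivalent, because on any finite set of monomials such an order is induced by a vector in $\R_{>0}^d$. The main examples are
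\begin{itemize}
\item polynomial rings $F[X_1, \ldots, X_d]$ in central variables,
\item rings $F[\partial_1, \ldots, \partial_d]$ of linear partial differential operators over a field with $d$ commuting derivations, and their analogues for difference operators, and
\item $G$-algebras (the case where $F$ is central), which include enveloping algebras of finite-dimensional Lie algebras, quantum affine spaces, and Weyl algebras.
\end{itemize}

Let $\omega \in \Omega$. For $f \in A^{\bullet}$, let $\deg_{\omega}(f)$ be the maximum of $\omega \cdot \alpha$ over all $X^{\alpha}$ occurring in $f$, and set $\deg_{\omega}(0) = -\infty$. For $I \subset A$ and $t \in \R$, we set $I_{\le t} = \{f \in I \colon \deg_{\omega}(f) \le t\}$. There is $\varepsilon > 0$ such that
\begin{equation} \label{sort}
X^{\alpha} \lambda X^{\beta} \in F^{\times} X^{\alpha+\beta} + A_{\le \omega \cdot (\alpha+\beta) - \varepsilon} \quad \text{for all $\alpha, \beta \in \N_0^d$ and $\lambda \in F^{\times}$} \,.
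\end{equation}
Indeed, when a word in scalars and variables is sorted by means of (P1) and (P2), all additional terms are words whose weight has dropped by at least a fixed $\varepsilon > 0$, and induction on the weight applies.

A weight $\omega$ is {\it generic} if its coordinates are linearly independent over $\Q$. In that case every $f \in A^{\bullet}$ has a unique {\it initial exponent} $\exp_{\omega}(f) \in \N_0^d$ with $\deg_{\omega}(f) = \omega \cdot \exp_{\omega}(f)$. We drop the index $\omega$ if no confusion can arise. By \eqref{sort}, we have $\exp(fg) = \exp(f) + \exp(g)$. Thus $A$ is a domain, $A^{\times} = F^{\times}$, and all sets of lengths are finite and nonempty. If $\exp(f) = \exp(g)$, then there are $\lambda, \mu \in F^{\times}$ such that
\begin{equation} \label{reduce}
\deg(f - \lambda g) < \deg(f) \quad \text{and} \quad \deg(f - g\mu) < \deg(f) \,.
\end{equation}
The second inequality uses that the $\sigma_i$ are bijective.

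For a nonzero left or right ideal $I$, the set $E(I) = \{\exp(f) \colon 0 \ne f \in I\}$ satisfies $E(I) + \N_0^d = E(I)$. By Dickson's Lemma and \eqref{reduce}, a nonzero left ideal $I$ has a Gr\"obner basis: there are $g_1, \ldots, g_k \in I$ with $I_{\le t} \subset \sum_i A_{\le t}\, g_i$ for all $t$. We apply this to a sum $I+J$ of nonzero left ideals and split each $g_i$ into two summands. This gives $t_0 \ge 0$ with
\begin{equation} \label{split}
(I+J)_{\le t} \subset I_{\le t+t_0} + J_{\le t+t_0} \quad \text{for all $t$} \,.
\end{equation}
Right ideals behave in the same way. So $A$ is noetherian on both sides and has a quotient division ring $Q$. The map $\exp$ extends to a homomorphism $Q^{\times} \to \Z^d$. Passing to a common left denominator, we see that $\deg = \omega \cdot \exp$ satisfies $\deg(z+z') \le \max \{\deg(z), \deg(z')\}$, and that the second half of \eqref{reduce} remains true in $Q^{\times}$.

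\smallskip
\noindent
{\bf Extension of Coefficients.} Let $F_0 \subset F$ be a division subring which contains all $q_{ij}$ and all coefficients of the $h_{ij}$, and which satisfies $\sigma_i(F_0) = F_0$ and $\delta_i(F_0) \subset F_0$ for all $i$. Then $A_0 = \bigoplus_{\alpha} F_0X^{\alpha}$ is a PBW ring over $F_0$. We call it a {\it PBW subring} of $A$, and we allow $A_0 = A$. For nonzero left ideals $I_0, J_0$ of $A_0$, we have $AI_0 = FI_0 \cong F \otimes_{F_0} I_0$, whence
\begin{equation} \label{extend}
AI_0 \cap A_0 = I_0 \,, \quad AI_0 \cap AJ_0 = A(I_0 \cap J_0) \,, \quad \text{and} \quad E(AI_0) = E(I_0) \,.
\end{equation}
For the last equation, take an $F_0$-basis of $I_0$ with pairwise distinct initial exponents. Left ideals of the form $AI_0$ are said to be {\it extended}.

\section{On the min-degree of left ideals} \label{3}

In this section, $A$ is a PBW ring in $d \ge 2$ variables over $F$ and $A_0 \subset A$ is a PBW subring. Let $\omega$ be a generic weight and $I$ a nonzero left or right ideal. We denote by
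\begin{itemize}
\item $\gamma(I) = \gamma_{\omega}(I) \in \N_0^d$ the componentwise minimum of $E(I)$, and by
\item $\nu(I) = \nu_{\omega}(I)$ the first coordinate of $\gamma(I)$, called the {\it min-degree} of $I$.
\end{itemize}
For $z \in Q^{\times}$, we write $\nu(z)$ for the first coordinate of $\exp(z)$. The min-degree takes over the role of the invariant of the same name in \cite{Ge-Kh22}.

\begin{lemma} \label{3.1}
Let $I, J$ be nonzero left ideals and $f \in A^{\bullet}$.
\begin{enumerate}
\item We have $\gamma(If) = \gamma(I) + \exp(f)$. If $I \subset J$, then $\gamma(I) \ge \gamma(J)$. If $Af \subsetneq I$, then $\gamma(I) \ne \exp(f)$.

\item The function $h_I(t) = \dim_F \big( (A_{\le t}+I)/I \big)$ satisfies
\[
\lim_{t \to \infty} \frac{h_I(t)}{t^{d-1}} = \frac{\omega \cdot \gamma(I)}{(d-1)!\, \omega_1 \cdots \omega_d} \,.
\]

\item $\gamma(I+J) + \gamma(I \cap J) = \gamma(I) + \gamma(J)$. In particular, $\gamma(J \DP f) = \gamma(J) - \gamma(J+Af)$.

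\item Let $y = b^{-1}a$ with $a,b \in A^{\bullet}$. The right ideal $\mathfrak r = \{x \in A \colon yx \in A\}$ satisfies $\gamma(\mathfrak r) \le \exp(b)$, and if $y \notin A$, then $\gamma(\mathfrak r) \ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The first two claims are clear. If $Af \subset I$ and $\gamma(I) = \exp(f)$, then $E(I) = E(Af)$, and \eqref{reduce} gives $I = Af$.

2. By \eqref{reduce}, $h_I(t)$ is the number of $\alpha \in \N_0^d \setminus E(I)$ with $\omega \cdot \alpha \le t$. Set $\gamma = \gamma(I)$. For $i \in [1,d]$ and $k \in [0, \gamma_i - 1]$, the layer $\{\alpha \colon \alpha_i = k\}$ misses $E(I)$ and contributes $\omega_i t^{d-1}/((d-1)!\,\omega_1 \cdots \omega_d) + O(t^{d-2})$. Two distinct layers share $O(t^{d-2})$ of these points. It remains to count the $\alpha \ge \gamma$ outside $E(I)$. For each $i$, the set $E(I)$ has an element with $i$-th coordinate $\gamma_i$. Hence every such $\alpha$ has at least two coordinates below a fixed bound, and there are $O(t^{d-2})$ of them.

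3. The space $(I_{\le t} + J)/J$ has dimension $h_{I \cap J}(t) - h_I(t)$, and $((I+J)_{\le t} + J)/J$ has dimension $h_J(t) - h_{I+J}(t)$. Thus \eqref{split} implies that
\[
h_J(t-t_0) - h_{I+J}(t-t_0) \le h_{I \cap J}(t) - h_I(t) \le h_J(t) - h_{I+J}(t) \,.
\]
By 2., the two sides of the asserted equation have the same scalar product with $\omega$. Since $\omega$ is generic, they are equal. The second formula follows from $(J \DP f)f = J \cap Af$.

4. The proofs of 1.--3. also work for right ideals. Since $a \mathfrak r = aA \cap bA$, we get $\gamma(\mathfrak r) = \exp(b) - \gamma(aA+bA)$. If $y \notin A$, then $bA \subsetneq aA+bA$, so this vector is nonzero.
\end{proof}

\begin{lemma} \label{3.2}
Let $I$ be a nonzero left ideal.
\begin{enumerate}
\item The map $\eta \mapsto \eta \cdot \gamma_{\eta}(I)$, defined on generic weights, extends to a continuous function on $\Omega$.

\item Let $U \subset \Omega$ be open and convex. Suppose there are $g \in I$ and $m \in \N_0$ with $\exp_{\eta}(g) = me_1$ for all generic $\eta \in U$. Then there is $k \in [0,m]$ with $\gamma_{\eta}(I) = ke_1$ for all generic $\eta \in U$.
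\end{enumerate}
\end{lemma}

\begin{proof}
1. For any $\eta \in \Omega$, let $\psi(\eta) = \limsup_{t \to \infty} h_I(t)/t^{d-1}$, where $h_I$ is formed with $\deg_{\eta}$. If $\eta' \le \rho \eta$ with $\rho > 0$, then $\deg_{\eta'} \le \rho \deg_{\eta}$, whence $\psi(\eta) \le \rho^{d-1} \psi(\eta')$. By Lemma \ref{3.1}.2, $\psi$ is finite at generic weights. Hence it is finite and continuous on $\Omega$, and $(d-1)!\,\eta_1 \cdots \eta_d\, \psi(\eta)$ is the required extension.

2. For generic $\eta \in U$, we have $\gamma_{\eta}(I) = \nu_{\eta}(I)e_1$ with $\nu_{\eta}(I) \in [0,m]$. By 1., the map $\eta \mapsto \nu_{\eta}(I)$ extends continuously to the connected set $U$. Generic weights are dense, so it is constant.
\end{proof}

From now on we fix a generic weight $\omega$. An element $f \in A^{\bullet}$ is {\it monic} if $\exp(f) \in \N_0 e_1$, and a left ideal is {\it monic} if it contains a monic element. Products and divisors of monic elements are monic, and a monic left ideal $I$ satisfies $\gamma(I) = \nu(I)e_1$. We call a monic left ideal $I$ {\it closed} if $\nu(K) < \nu(I)$ for all left ideals $K \supsetneq I$. By Lemma \ref{3.1}.1, $Aw$ is closed for every monic $w$. Closed left ideals serve the same purpose as the divisor ideals of Tsarev \cite{Ts98}.

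\begin{lemma} \label{3.3}
Let $I$ and $J$ be monic left ideals.
\begin{enumerate}
\item $I \cap J$ is monic.

\item There is a largest left ideal $\overline I \supset I$ with $\nu(\overline I) = \nu(I)$, and it is closed.

\item Let $J$ be closed. If $K$ is a nonzero left ideal with $\gamma(K \cap J) = \gamma(K)$, then $K \subset J$. In particular, $I \subset J$ implies $\overline I \subset J$, and finite intersections of closed left ideals are closed.

\item If $a \in A^{\bullet}$ and $Ia \subset I$, then $\overline I a \subset \overline I$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $f \in I$ and $w \in J$ be monic, and set $m = \nu(w)$. We compare $X_1^m \lambda X^{\alpha}$ with $X^{\alpha}w$ by means of \eqref{sort}. This gives $\varepsilon > 0$ such that, for every $g \in A$, the element $X_1^m g$ is congruent modulo $Aw$ to an element of degree at most $\deg(g) + m\omega_1 - \varepsilon$. Hence, for every $k \in \N$,
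\[
X_1^{mk} f \equiv f_k \pmod{Aw} \quad \text{with} \quad \deg(f_k) \le \deg(f) + k(m\omega_1 - \varepsilon) \,.
\]
Since $f_k \in Af + Aw$, \eqref{split} shows that $f_k \in a_kf + Aw$ with $\deg(a_k) \le k(m\omega_1 - \varepsilon) + t_0$. For large $k$, the element $(X_1^{mk} - a_k)f \in Af \cap Aw$ is monic.

2. By Lemma \ref{3.1}.3, the left ideals $K \supset I$ with $\nu(K) = \nu(I)$ are closed under finite sums, and $A$ is noetherian.

3. Lemma \ref{3.1}.3 gives $\nu(K+J) = \nu(J)$, whence $K + J = J$. If $I \subset J$, then this applies to $K = \overline I$, because $I \subset \overline I \cap J \subset \overline I$.

4. We have $Ia \subset \overline Ia \cap \overline I \subset \overline Ia$ and $\gamma(Ia) = \gamma(\overline Ia)$, so 3. applies.
\end{proof}

The next lemma provides the indecomposable steps. As in \cite[Proposition 5.10]{Ge-Kh22}, a decomposition is excluded by looking at initial exponents. The comparison of two weights goes back to the irreducibility criterion of Dumas \cite{Du06}. Symbols with a prime, such as $\exp'$, $\deg'$, $\gamma'$, and $\nu'$, refer to a second weight $\omega'$.

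\begin{lemma} \label{3.4}
Let $J \subset I$ be monic extended left ideals and let $t > 0$. There is a generic weight $\omega'$ with the following properties.
\begin{enumerate}
\item $\gamma'(K) = \gamma(K)$ for all left ideals $K \supset J$.

\item For every sufficiently large prime $n$, there are $u \in I \cap A_0$ and $\beta \in \N_0^d$, with $\beta_1 = 0$ and $\omega' \cdot \beta > n\omega_1'$, such that every $w \in u + I_{\le t}$ satisfies{\rm \,:}
\begin{enumerate}
\item[(a)] $\exp(w) = (\nu(I)+n)e_1$ and $\exp'(w) = \nu(I)e_1 + \beta$.
\item[(b)] If $K$ is a left ideal with $Aw \subsetneq K \subset I$, then $\nu(K) = \nu(I)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{extend}, there are $g \in J \cap A_0$ and $h \in I \cap A_0$ with $\exp(g) = me_1$ and $\exp(h) = \nu(I)e_1 + \beta^0$, where $m \in \N_0$ and $\beta^0_1 = 0$. Let $U$ be an open ball around $\omega$ whose closure lies in $\Omega$, so small that $g$ and $h$ keep their initial exponents for all generic $\eta \in U$. We choose a generic $\omega' \in U$ with $\omega_1'/\omega_2' < \omega_1/\omega_2$. Then 1. follows from Lemma \ref{3.2}.2.

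Let $n$ be a large prime. The real numbers $k$ for which $\beta = \beta^0 + ke_2$ satisfies
\[
\omega \cdot \beta < n \omega_1 \quad \text{and} \quad \omega' \cdot \beta > n\omega_1'
\]
form an interval of positive numbers whose length tends to infinity with $n$. Thus we can choose such a $k \in \N$ with $n \nmid \beta_2$. Then the coordinates of $ne_1 - \beta$ have greatest common divisor one. We set
\[
u = X_1^{\nu(I)+n-m}g + X_2^k h \,, \quad U_{\pm} = \{\eta \in U \colon \pm\, \eta \cdot (ne_1 - \beta) > 0\} \,,
\]
so that $\omega \in U_+$ and $\omega' \in U_-$. Only finitely many monomials occur in $I_{\le t}$. So, for large $n$, we have $\deg_{\eta}(v) < n\eta_1$ for all $v \in I_{\le t}$ and all $\eta \in U$. Let $w \in u + I_{\le t}$ and let $\eta$ be generic. Then $\exp_{\eta}(w) = (\nu(I)+n)e_1$ if $\eta \in U_+$, and $\exp_{\eta}(w) = \nu(I)e_1 + \beta$ if $\eta \in U_-$. This proves (a).

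Let $Aw \subsetneq K \subset I$, and set $r = \nu(K) - \nu(I)$. By Lemma \ref{3.1}.1, we have $r \in [0,n-1]$. By Lemma \ref{3.2}.2, $\gamma_{\eta}(K) = (\nu(I)+r)e_1$ for all generic $\eta \in U_+$. For generic $\eta \in U_-$, we have
\[
\nu(I)e_1 = \gamma_{\eta}(I) \le \gamma_{\eta}(K) \le \nu(I)e_1 + \beta \,.
\]
The hyperplane orthogonal to $ne_1 - \beta$ meets $U$. We choose a point $\zeta$ in this intersection which is orthogonal to no vector of $\Z^d$ outside $\Z(ne_1 - \beta)$. Now we approach $\zeta$ by generic weights from $U_+$ and from $U_-$. By Lemma \ref{3.2}.1, there is $\beta^* \in \N_0^d$ with $\beta^* \le \beta$ and $r\zeta_1 = \zeta \cdot \beta^*$. Hence $re_1 - \beta^* \in \Z(ne_1 - \beta)$. The first coordinate shows that $n \mid r$, whence $r = 0$.
\end{proof}

\section{On posets of right divisors} \label{4}

This section is devoted to the following realization theorem.

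\begin{theorem} \label{4.1}
Let $A$ be a PBW ring in $d \ge 2$ variables over a division ring, and let $A_0 \subset A$ be a PBW subring which is not commutative. For every finite bounded poset $P$, there is $a \in A_0^{\bullet}$ such that $\mathcal D_A(a) \cong P$ and every member of $\mathcal D_A(a)$ is generated by an element of $A_0$.
\end{theorem}

The main case is $A_0 = A$. The subring is needed only for Corollary \ref{5.3}. For comparison, recall that the posets of right divisors in free associative algebras are distributive lattices (\cite[Chapter 4]{Co06}), whereas $P$ need not be a lattice at all.

We keep the notation of Section \ref{3}. A left ideal $J$ of $A$ is called {\it admissible} if
\begin{itemize}
\item $J$ is extended, monic, and closed,
\item only finitely many closed left ideals contain $J$, and
\item the left ideal $JA_0$ has min-degree zero.
\end{itemize}
Clearly, $A$ is admissible. The theorem will follow by repeated use of the next proposition.

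\begin{proposition} \label{4.2}
Let $J$ be admissible and let $I \supset J$ be an extended closed left ideal. There is a monic $w \in I \cap A_0$ with the following properties.
\begin{enumerate}
\item $\nu(w) > \nu(I) = \nu(Aw+J)$.
\item Every principal left ideal containing $J \cap Aw$ either contains $J$ or equals $Aw$.
\item $J \cap Aw$ is admissible.
\end{enumerate}
\end{proposition}

Its proof needs four lemmas. The first one is a simple relative of Amitsur's lemma on locally linearly dependent operators (\cite{Am65}).

\begin{lemma} \label{4.3}
Let $G$ be an abelian group, $W$ a left $F$-vector space, $\mathcal T$ a finite-dimensional left $F$-vector space of additive maps $G \to W$, and $s \in \N$. There is a finitely generated subgroup $V \subset G$ such that $|\tau(V)| > s$ for all $\tau \in \mathcal T$ with infinite image.
\end{lemma}

\begin{proof}
We use induction on $\dim_F \mathcal T$, and we may suppose that some $\tau_0 \in \mathcal T$ has infinite image. Choose a finitely generated subgroup $V_0$ with $|\tau_0(V_0)| > s$. It has only finitely many subgroups $C$ of index at most $s$, and $\tau_0$ vanishes on none of them. Thus $\mathcal T_C = \{\tau \in \mathcal T \colon \tau(C) = 0\}$ is a proper subspace, and the induction hypothesis provides a subgroup $V_C$ for it. Every $\tau \in \mathcal T$ with $|\tau(V_0)| \le s$ lies in some $\mathcal T_C$. Hence $V = V_0 + \sum_C V_C$ has the required property.
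\end{proof}

Until Proposition \ref{4.2} is proved, we fix $I$ and $J$ as in its statement, and we set $I_0 = I \cap A_0$ and $J_0 = J \cap A_0$. Let $\mathcal M$ be the finite set of closed left ideals containing $J$, and set $s = |\mathcal M|+1$. We fix an element $j \in J_0$ which is not central in $A_0$. Such an element exists. Indeed, if $J_0$ were central, then $x'xg = (xg)x' = xx'g$ for all $x,x' \in A_0$ and $g \in J_0$, and $A_0$ would be commutative.

\begin{lemma} \label{4.4}
There is $t > 0$ such that all the following subgroups of $V = (I_0)_{\le t}$ have index greater than $s$.
\begin{enumerate}
\item $\{v \in V \colon yv \in A\}$, where $y \in Q \setminus A$.
\item $\{v \in V \colon yv \in M\}$, where $M \in \mathcal M$ and $y \in A$ is monic with $\nu(y) = \nu(M) - \nu(I) > 0$.
\item $\{v \in V \colon vj = av\}$, where $a \in A_{\le \deg (j)}$.
\end{enumerate}
\end{lemma}

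\begin{proof}
Each index is the size of the image of $V$ under an additive map, so it does not decrease when $t$ grows. Hence we can treat the three items separately.

1. By \eqref{extend}, we have $E(J_0A_0) = E(JA_0)$, and $\gamma(JA_0) = 0$. Thus, for every $i \in [1,d]$, there is a nonzero element
\[
b_i = \sum_{l=1}^r g_{i,l}\,a_{i,l} \quad \text{with $g_{i,l} \in J_0$ and $a_{i,l} \in A_0$} \,,
\]
whose initial exponent has $i$-th coordinate zero. We may take the same $r$ for all $i$. Let $Y_i$ be one of the variables other than $X_i$. We choose $t$ so large that $Y_i^k g_{i,l} \in V$ for all $i$, all $l$, and all $k \in [0,s^r]$.

Let $y \in Q \setminus A$. By Lemma \ref{3.1}.4, there is $i$ such that $\exp(x)$ has positive $i$-th coordinate whenever $x \in A^{\bullet}$ and $yx \in A$. Therefore the $s^r+1$ elements $yY_i^kb_i$, with $k \in [0,s^r]$, are pairwise incongruent modulo $A$. The class of $yY_i^kb_i$ is determined by the classes of the $r$ elements $yY_i^kg_{i,l} \in yV$. Hence $|(yV+A)/A| > s$.

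2. The elements $y$ in question lie in $A_{\le \omega_1 \nu(J)}$, and $\mathcal M$ is finite. So, by Lemma \ref{4.3}, it suffices to show that $(yI_0+M)/M$ is infinite. Assume that it is finite, and consider
\[
B = \{a \in A \colon (aI_0+M)/M \ \text{is finite}\} \,.
\]
This is a left ideal with $y \in B$ and $BA_0 \subset B$. Since $B$ is finitely generated, the subgroup $C = \{v \in I_0 \colon Bv \subset M\}$ has finite index in $I_0$. Choose $h \in I_0$ with $\nu(h) = \nu(I)$. There are distinct $k,l \in \N$ such that $v = (X_2^k - X_2^l)h \in C$, and we have $\nu(v) = \nu(I)$. From $Bv \subset B \cap M$ we obtain
\[
\nu(M) \le \nu(B \cap M) \le \nu(Bv) = \nu(B) + \nu(I) \le \nu(y) + \nu(I) = \nu(M) \,.
\]
Thus equality holds throughout. As $Ay$ is closed, $\nu(B) = \nu(y)$ implies that $B = Ay$. Now Lemma \ref{3.3}.3 gives $M \subset B$. Therefore $JA_0 \subset BA_0 \subset B$, whence $\nu(y) \le \nu(JA_0) = 0$, a contradiction.

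3. We apply Lemma \ref{4.3} to the maps $I_0 \to A$, $v \mapsto \lambda vj - av$, with $\lambda \in F$ and $a \in A_{\le \deg(j)}$. It remains to show that $C = \{v \in I_0 \colon vj = av\}$ has infinite index in $I_0$. Assume that the index is finite, and let $x \in A_0$. Then $\{v \in C \colon xv \in C\}$ has finite index in the infinite group $I_0$, so it contains some $v \ne 0$. From $axv = xvj = xav$ we get $ax = xa$. Thus $a$ commutes with $A_0$. For a nonzero $v \in C$ it follows that $vj = av = va$. So $j = a$ is central in $A_0$, a contradiction.
\end{proof}

We fix $t$ and $V$ as in Lemma \ref{4.4}, and then $\omega'$ as in Lemma \ref{3.4}. Let $t' \ge 0$ be an upper bound for $\deg'$ on $V$. Finally, we fix $n$, $u$, and $\beta$ as in Lemma \ref{3.4}.2, with $n$ so large that
\begin{equation} \label{large}
n\omega_1 > t + \deg(j) \quad \text{and} \quad n\omega_1' > t' + 2\nu(J)\omega_1' \,.
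\end{equation}
Let $w \in u+V$. By Lemma \ref{3.4}, we have $\nu(I) \le \nu(Aw+J) = \nu'(Aw+J) \le \nu'(w) = \nu(I)$. Together with Lemma \ref{3.1}.3, this gives
\begin{equation} \label{sum}
\nu(Aw+J) = \nu(I) \quad \text{and} \quad \nu(J \cap Aw) = \nu(J) + n \,.
\end{equation}
We call $c \in A^{\bullet}$ a {\it partner} of $w$ if $J \cap Ac = J \cap Aw$, and we call $M = \overline{Ac+J} \in \mathcal M$ its {\it type}. For a partner $c$ and $\eta \in \{\omega, \omega'\}$, Lemma \ref{3.1}.3 shows that $\exp_{\eta}(c) - \gamma_{\eta}(Ac+J) = \exp_{\eta}(w) - \gamma_{\eta}(Aw+J)$. By Lemma \ref{3.4}, we infer that
\begin{equation} \label{partner}
\exp(wc^{-1}) = \exp'(wc^{-1}) = (\nu(I) - \nu(M))e_1 \quad \text{and} \quad \exp'(c) = \nu(M)e_1 + \beta \,.
\end{equation}
The next lemma says that the quotient $wc^{-1}$ depends, up to a scalar, only on $u$ and on the type. It is in the spirit of the uniqueness theorem for operators with coprime symbols (\cite{Gr-Sc04}).

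\begin{lemma} \label{4.5}
If $w_1, w_2 \in u+V$ have partners $c_1, c_2$ of the same type $M$, then $w_2c_2^{-1} \in w_1c_1^{-1}F^{\times}$.
\end{lemma}

\begin{proof}
Set $z_i = w_ic_i^{-1}$ for $i \in [1,2]$. By \eqref{partner} and \eqref{reduce}, there is $\mu \in F^{\times}$ such that $z = z_2 - z_1\mu$ satisfies $\deg'(z) < \deg'(z_1)$. Assume that $z \ne 0$.

Since $(J \DP w_i)w_i \subset Ac_i$, the left ideal $T = (J \DP w_1) \cap (J \DP w_2)$ satisfies $Tz \subset A$. By Lemma \ref{3.1}.3, we have $\gamma'(T) \le 2\gamma'(J) = 2\nu(J)e_1$. Therefore $\exp'(z) \ge -\gamma'(T) \ge -2\nu(J)e_1$. In particular, all coordinates of $\exp'(z)$ but the first are nonnegative, so that $\omega_1'\nu'(z) \le \deg'(z) < \deg'(z_1) = \omega_1'\nu'(z_1)$. Thus
\begin{equation} \label{small}
\deg'(z) \ge -2\nu(J)\omega_1' \quad \text{and} \quad \nu'(z) < \nu'(z_1) \,.
\end{equation}
Next, $Ac_1 + Ac_2 \subset M$ and $\nu'(c_2) = \nu(M) = \nu'(M)$. So Lemma \ref{3.1}.3 gives $\nu'(Ac_2 \DP c_1) = 0$. This means that $c_1c_2^{-1} = b^{-1}a$ with $a,b \in A^{\bullet}$ and $\nu'(b) = 0$. By Lemma \ref{3.1}.4, there is $r \in A^{\bullet}$ with $\nu'(r) = 0$ and $r_1 = c_1c_2^{-1}r \in A$. Then
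\[
(w_2 - w_1)c_2^{-1}r = z_2r - z_1r_1 = zr + z_1(\mu r - r_1) \,.
\]
We have $\deg'(c_2) \ge \omega' \cdot \beta > n\omega_1'$. Hence the left-hand side has $\omega'$-degree less than $t' - n\omega_1' + \deg'(r)$, which is less than $\deg'(zr)$ by \eqref{large} and \eqref{small}. So the two summands on the right-hand side are nonzero and have the same initial exponent with respect to $\omega'$. It follows that
\[
\nu'(z) = \nu'(zr) = \nu'(z_1) + \nu'(\mu r - r_1) \ge \nu'(z_1) \,,
\]
contradicting \eqref{small}.
\end{proof}

\begin{lemma} \label{4.6}
There is $w \in u+V$ such that $wj \notin Aw$ and all partners of $w$ lie in $F^{\times}w$.
\end{lemma}

\begin{proof}
Let $V_*$ be the set of all $v \in V$ with $(u+v)j \in A(u+v)$. For $M \in \mathcal M$, let $V_M$ be the set of all $v \in V$ such that $u+v$ has a partner of type $M$ outside $F^{\times}(u+v)$. We have to show that these $s$ sets do not cover $V$. By a theorem of B.~H.~Neumann \cite{Ne54}, if a group is a union of at most $s$ cosets of subgroups, then one of these subgroups has index at most $s$. Thus it suffices to show that each of our sets, if nonempty, lies in a coset of one of the subgroups in Lemma \ref{4.4}. In both cases below we fix an element $v_1$ of the set, let $v_2$ be an arbitrary element of it, and write $w_i = u+v_i$.

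\smallskip
\noindent
CASE 1: The set $V_*$.

We have $w_ij = a_iw_i$ with $\deg(a_i) = \deg(j)$, whence
\[
(a_1 - a_2)w_1 = (v_1 - v_2)j - a_2(v_1 - v_2) \,.
\]
By \eqref{large}, the right-hand side has smaller degree than $w_1$. Thus $a_1 = a_2$ and $(v_1-v_2)j = a_1(v_1 - v_2)$, and Lemma \ref{4.4}.3 applies.

\smallskip
\noindent
CASE 2: The set $V_M$, where $M \in \mathcal M$.

Let $c_i \notin F^{\times}w_i$ be a partner of $w_i$ of type $M$, with $c_1$ fixed, and set $y = c_1w_1^{-1} \notin F^{\times}$. By Lemma \ref{4.5}, we have $yw_2 \in F^{\times}c_2 \subset M$. Since $yw_1 = c_1 \in M$, it follows that $y(v_1 - v_2) \in M$. If $y \notin A$, then Lemma \ref{4.4}.1 applies. If $y \in A$, then \eqref{partner} shows that $y$ is monic with $\nu(y) = \nu(M) - \nu(I)$. This number is positive because $y \notin F^{\times}$, and Lemma \ref{4.4}.2 applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{4.2}]
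Let $w$ be as in Lemma \ref{4.6}, and set $J^* = J \cap Aw$. Then 1. follows from Lemma \ref{3.4} and \eqref{sum}. By \eqref{extend} and Lemma \ref{3.3}, $J^*$ is extended, monic, and closed. By \eqref{large}, we have $n > 2\nu(J)$. We verify three assertions.

\begin{enumerate}
\item[{\bf A1.}\,] Let $K \supset J^*$ be a left ideal. If $K \cap J = J^*$, then $\nu(K) = n + \nu(K+J)$. Otherwise, $J \subset \overline K$.

\item[{\bf A2.}\,] Only finitely many closed left ideals contain $J^*$.

\item[{\bf A3.}\,] $\nu(J^*A_0) = 0$.
\end{enumerate}

\noindent
{\it Proof of} \,{\bf A1}.\, The first claim follows from Lemma \ref{3.1}.3 and \eqref{sum}. Suppose that $K_1 = K \cap J \ne J^*$. Then $K_1 \cap Aw = J^*$ and $Aw \subsetneq K_1 + Aw \subset I$. By Lemma \ref{3.4}.2(b), we have $\nu(K_1 + Aw) = \nu(I)$, whence
\[
\nu(K_1) = \nu(I) + \nu(J^*) - \nu(w) = \nu(J) \,.
\]
Since $K_1 \subset \overline K \cap J \subset J$, Lemma \ref{3.3}.3 gives $J \subset \overline K$.

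\smallskip
\noindent
{\it Proof of} \,{\bf A2}.\, Let $K_1, K_2 \supset J^*$ be closed left ideals which do not contain $J$, and suppose that $\overline{K_1+J} = \overline{K_2+J} = M$. Since $\mathcal M$ is finite, it suffices to show that $K_1 = K_2$. By {\bf A1}, we have $\nu(K_1) = \nu(K_2) = n + \nu(M)$. Hence $K = K_1+K_2$ satisfies
\[
\nu(K) = \nu(K_1) + \nu(K_2) - \nu(K_1 \cap K_2) \ge 2n - \nu(J^*) = n - \nu(J) > \nu(J) \,.
\]
So $J \not\subset \overline K$. Since $K_1 + J \subset K+J \subset M$, {\bf A1} yields $\nu(K) = n + \nu(M)$. As $K_1$ and $K_2$ are closed, we get $K_1 = K = K_2$.

\smallskip
\noindent
{\it Proof of} \,{\bf A3}.\, We have $Aw \subsetneq Aw + Awj \subset I$. By Lemmas \ref{3.1}.3 and \ref{3.4}.2(b),
\[
\nu(Aw \DP wj) = \nu(w) - \nu(I) = n > \nu(J) \ge \nu(J \DP w) \,.
\]
Thus $(J \DP w) \not\subset (Aw \DP wj)$, which means that $J^*j = (J \DP w)wj \not\subset Aw$. Set $B = J^*A_0$. Since $j \in J_0$, we have $J^*j \subset B \cap J$, whence $B \cap J \ne J^*$. Now {\bf A1} gives $J \subset \overline B$, and Lemma \ref{3.3}.4 gives $JA_0 \subset \overline B$. Therefore $\nu(B) = \nu(\overline B) \le \nu(JA_0) = 0$.

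\smallskip
By {\bf A2} and {\bf A3}, statement 3. holds. To prove 2., let $Ac \supset J^*$. Then $c$ divides a monic element, so $c$ is monic and $Ac$ is closed. By {\bf A1}, either $J \subset Ac$ or $c$ is a partner of $w$. In the latter case, $Ac = Aw$ by the choice of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
We write $P = \{p_0, \ldots, p_m\}$ in such a way that $p_i < p_l$ implies $i < l$. Then $p_0$ is the least and $p_m$ the greatest element. A nonempty set $S \subset [0,m]$ is called a {\it lower set} if $l \in S$ and $p_i \le p_l$ imply $i \in S$. We construct monic elements $w_0, \ldots, w_m \in A_0$ and integers $n_0 = 0$ and $n_1, \ldots, n_m \in \N$. With $I_S = \bigcap_{i \in S} Aw_i$ and $J_k = I_{[0,k]}$, we require the following for every $k \in [0,m]$.
\begin{itemize}
\item[(i)] $J_k$ is admissible.
\item[(ii)] The principal left ideals containing $J_k$ are $Aw_0, \ldots, Aw_k$.
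\item[(iii)] If $p_i \le p_k$, then $Aw_k \subset Aw_i$.
\item[(iv)] $\nu(I_S) = \sum_{i \in S} n_i$ for every lower set $S \subset [0,k]$.
\end{itemize}
We start with $w_0 = 1$. Suppose that $k < m$ and that $w_0, \ldots, w_k$ have been found. Let $S_0 = \{i \colon p_i < p_{k+1}\}$ and $I = I_{S_0}$. Then $I$ is extended and closed, and it contains $J_k$. Let $w_{k+1}$ be the element which Proposition \ref{4.2} provides for $J_k \subset I$, and set $n_{k+1} = \nu(w_{k+1}) - \nu(I)$. Then (i)--(iii) hold for $k+1$.

To check (iv), let $S \subset [0,k+1]$ be a lower set containing $k+1$. Then $S_1 = S \setminus \{k+1\}$ is a lower set containing $S_0$, whence $Aw_{k+1} + J_k \subset Aw_{k+1} + I_{S_1} \subset I$. By Proposition \ref{4.2}.1, these three left ideals have the same min-degree. So Lemma \ref{3.1}.3 gives
\[
\nu(I_S) = \nu(I_{S_1}) + \nu(w_{k+1}) - \nu(I) = \nu(I_{S_1}) + n_{k+1} \,.
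\]
This completes the construction.

We set $a = w_m$. By (iii), we have $J_m = Aa$, and so (ii) shows that $\mathcal D_A(a) = \{Aw_0, \ldots, Aw_m\}$. In view of (iii), it remains to prove that $Aw_l \subset Aw_i$ implies $p_i \le p_l$. Consider the lower sets $S = \{k \colon p_k \le p_l\}$ and $S^* = S \cup \{k \colon p_k \le p_i\}$. By (iii), we have $I_S = Aw_l = I_{S^*}$. Since $0 \in S$ and $n_k > 0$ for $k > 0$, (iv) forces $S = S^*$. Hence $p_i \le p_l$.
\end{proof}

\section{On sets of lengths and on partial differential operators} \label{5}

We now turn to the arithmetic consequences. A surjective homomorphism $\theta \colon A^{\bullet} \to H$ onto a commutative cancellative monoid without nontrivial units is a {\it transfer homomorphism} if $\theta^{-1}(1) = A^{\times}$ and every equation $\theta(a) = h_1h_2$ lifts to an equation $a = a_1a_2$ with $\theta(a_i) = h_i$. Such a map preserves sets of lengths (\cite[Lemma 4.2]{Ge16}).

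\begin{theorem} \label{5.1}
Let $A$ be a PBW ring in $d$ variables over a division ring. If $d=1$ or $A$ is commutative, then $A$ is half-factorial. In all other cases the following statements hold.
\begin{enumerate}
\item For every finite nonempty $L \subset \N_{\ge 2}$ and every map $f \colon L \to \N$, there is $a \in A^{\bullet}$ with $\mathsf L(a) = L$ which has exactly $f(k)$ factorizations of length $k$ for each $k \in L$. In particular,
\[
\mathcal L(A) = \big\{ \{0\}, \{1\} \big\} \cup \{L \subset \N_{\ge 2} \colon L \ \text{is finite and nonempty}\} \,.
\]

\item There is no transfer homomorphism from $A^{\bullet}$ to a commutative cancellative monoid.

\item If $A$ is a $G$-algebra, then the posets $\mathcal D_A(a)$, with $a \in A^{\bullet}$, are precisely the finite bounded posets, up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ is commutative, then it is a polynomial ring over a field. If $d=1$, then all left ideals are principal, and the Jordan--H\"older Theorem applies to $A/Aa$. In the remaining cases we use Theorem \ref{4.1} with $A_0 = A$.

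1. For each $k \in L$, take $f(k)$ chains with $k-1$ elements. Let $P$ be the disjoint union of all these chains, with a least and a greatest element adjoined. Any $a$ with $\mathcal D_A(a) \cong P$ is as required. The formula for $\mathcal L(A)$ follows, because sets of lengths are finite and nonempty, and only $\{0\}$ and $\{1\}$ contain $0$ or $1$.

2. Take the poset from 1. for $L = \{2,3\}$ and $f = 1$, adjoin a new greatest element, and realize the result as $\mathcal D_A(a)$. Then $a = cb$, where $c$ is an atom and $\mathsf L(b) = \{2,3\}$. If $\theta$ were a transfer homomorphism, then $\theta(a) = \theta(b)\theta(c)$ would lift to $a = b_1c_1$, where $\mathsf L(b_1) = \{2,3\}$ and $c_1$ is an atom. But only one maximal chain of $\mathcal D_A(a)$ passes through $Ac_1$, so that $|\mathsf L(b_1)| = 1$, a contradiction.

3. In a $G$-algebra, every nonzero element has only finitely many factorizations (\cite[Theorem 1.3]{B-H-L17}). Hence $\mathcal D_A(a)$ is finite, and Theorem \ref{4.1} gives the converse.
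\end{proof}

Factorizations in a unique factorization domain in the sense of Cohn are unique up to order and similarity of the factors (\cite[Chapter 3]{Co06}). Such domains are half-factorial. Thus the first part of the next corollary answers the question of \cite{Be93}.

\begin{corollary} \label{5.2}~

\begin{enumerate}
\item Let $F$ be a division ring and $d \ge 2$. Then $F[X_1, \ldots, X_d]$ is a unique factorization domain if and only if it is half-factorial if and only if $F$ is commutative.

\item The enveloping algebra of a finite-dimensional Lie algebra $\mathfrak g$ over any field is half-factorial if and only if $\mathfrak g$ is abelian.

\item Let $F$ be a field with $d \ge 2$ commuting derivations. Then $F[\partial_1, \ldots, \partial_d]$ is half-factorial if and only if all these derivations are zero.
\end{enumerate}
Whenever one of these rings is not half-factorial, every finite nonempty subset of $\N_{\ge 2}$ is one of its sets of lengths.
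\end{corollary}

\begin{proof}
Each ring is a PBW ring, and it is commutative exactly under the stated condition. A nonabelian Lie algebra has dimension at least two. Now apply Theorem \ref{5.1}.
\end{proof}

In Landau's identity \eqref{landau}, the coefficients are polynomials and the factors stay irreducible in every extension. Our last result has both features.

\begin{corollary} \label{5.3}
Let $d \ge 2$ and let $P$ be a finite bounded poset. There is a linear partial differential operator $a$ with coefficients in $\Z[x_1, \ldots, x_d]$ such that, for every differential field extension $F$ of $\Q(x_1, \ldots, x_d)$, the poset of right divisors of $a$ in $F[\partial_1, \ldots, \partial_d]$ is isomorphic to $P$. In particular, for every finite nonempty $L \subset \N_{\ge 2}$, there is such an operator whose set of lengths equals $L$ over every $F$.
\end{corollary}

\begin{proof}
By McGrail \cite{Mc00}, every field of characteristic zero with $d$ commuting derivations embeds into a differentially closed one, and the theory of these differentially closed fields has quantifier elimination. Let $F_0 = \Q(x_1, \ldots, x_d)$ and let $F_1 \supset F_0$ be differentially closed. We apply Theorem \ref{4.1} to $A_0 = F_0[\partial_1, \ldots, \partial_d] \subset F_1[\partial_1, \ldots, \partial_d]$. We obtain $a \in A_0$ and generators $w_0, \ldots, w_m \in A_0$ of the members of its poset of right divisors over $F_1$. Multiplying on the left by scalars, we may suppose that $a$ has coefficients in $\Z[x_1, \ldots, x_d]$.

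Consider the statement that $a = bc$ for some operators $b$ and $c$, where $c$ is not a scalar left multiple of any $w_i$. The orders of $b$ and $c$ are at most the order of $a$. So this is an existential sentence about their coefficients, with parameters in $F_0$. It is false in $F_1$. By quantifier elimination, it is false in every differentially closed extension of $F_0$, and hence in every differential extension $F$ of $F_0$. Thus the right divisors of $a$ over $F$ are represented by $w_0, \ldots, w_m$. By \eqref{extend}, the divisibility relations among them do not depend on $F$. For the last claim, choose $P$ as in the proof of Theorem \ref{5.1}.1.
\end{proof}

We close with a question that remains. If the coefficients are not central, then $\mathcal D_A(a)$ can be infinite. For instance, $\partial_x^2 = \big(\partial_x + \frac{1}{x+c}\big)\big(\partial_x - \frac{1}{x+c}\big)$ for every constant $c$. Theorem \ref{5.1} describes the sets of lengths of these elements too, but we do not know which infinite posets occur.

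\end{document}
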